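# Stability of Certain Chemical Networks: A Short Proof without Boundary Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives a short, self-contained proof of Sontag's stability theorem for a class of chemical networks of deficiency zero, with the original general kinetics and arbitrary nonnegative initial states. The entropy dissipation is bounded below by a sum of squares that is continuous on the closed orthant. This makes it unnecessary to classify boundary equilibria or to follow solutions along the boundary. The same construction yields Sontag's stabilization, robustness, and regularity theorems, as well as the exact domain of attraction.

## 1 Introduction

McKeithan's kinetic proofreading model of T-cell signaling [11] consists of the equations

$$
\begin{aligned}
\dot C_0&=k_1\Big(T^*-\sum_{i=0}^N C_i\Big)\Big(M^*-\sum_{i=0}^N C_i\Big)-(k_{-1,0}+k_{p,0})C_0,\\
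\dot C_i&=k_{p,i-1}C_{i-1}-(k_{-1,i}+k_{p,i})C_i,\qquad i=1,\dots,N,
\end{aligned}
$$

where $k_{p,N}=0$ and the other constants are positive. Sontag [14] showed that all physically meaningful solutions converge to one equilibrium. He deduced this from a general result on chemical networks, Theorems 1 and 2 of his paper. Our purpose is to give a simpler proof of that result.

The result grew out of the theory of Feinberg, Horn, and Jackson [7, 8, 9]. For mass-action kinetics, convergence to the set of equilibria was also obtained by Siegel and MacLean [13]. The shortest proof that we can assemble from the literature has four parts:

1. A positive vector balances the reaction graph.
2. An intersection lemma, often named after Birch, places one equilibrium in each positive class.
3. An entropy function $V$ decreases in the open orthant; see [2] for a very short account.
4. Since $\nabla V$ is infinite on the boundary, one determines which boundary points are equilibria and how the other boundary points move, and then applies LaSalle's principle.

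Part 4 is what makes the theorem global. It occupies Sections 6 and 7 and Lemma 8.4 of [14].

*The proof given here dispenses with Part 4.* We carry out Part 3 with $\ln s\le 2(\sqrt s-1)$ in place of the customary $\ln s\le s-1$. The computation is no longer, and it gives $\dot V\le -G$, where $G$ is continuous on the *closed* orthant and vanishes only at equilibria. The integrated inequality contains no derivative of $V$, so it passes to the boundary by continuity. We also define $V$ before any equilibrium is known, so Part 2 reduces to minimizing this same function.

The ingredients are not new. The function $V$ is that of Horn and Jackson, as generalized in [14], and its normalization comes from the deficiency zero argument [7, 8]. The description of the equilibrium as an entropy minimizer is classical; see for example [5]. The square-root bound is the usual comparison of relative entropy with Hellinger distance. Both this bound and integrated entropy inequalities are familiar from the entropy method for reaction-diffusion equations. The closest work in that respect is by Desvillettes, Fellner, and Tang [6], whose general convergence theorem assumes that there are no boundary equilibria. Our contribution is the arrangement that removes the boundary analysis.

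For mass-action kinetics, stronger conclusions are now available by harder arguments. Anderson [1] proved the global attractor conjecture for one linkage class, and Boros and Hofbauer [3] gave a concise proof of permanence in that case. For the general conjecture, see the preprints [4, 12] and the account in [10]. We use none of these results.

Section 2 contains the definitions and statements, and Section 3 returns to McKeithan's equations. Sections 4–6 are the complete proof of the main result. Section 7, on which that proof does not depend, treats the supplementary theorems.

## 2 Definitions and Statements of Main Results

We use the following notation:

- $\mathbb R^n_{\ge0}$ and $\mathbb R^n_+$ are the closed and open orthants. Points of $\mathbb R^n_+$ are called *positive*, and the other points of $\mathbb R^n_{\ge0}$ are *boundary points*.
- $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean inner product and norm, and $e_1,\dots,e_n$ is the standard basis.
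- The indices $i,j$ range over $1,\dots,m$, and $k$ ranges over $1,\dots,n$.

The systems under study are

$$
\dot x=f(x)=\sum_{i,j}a_{ij}\,\Theta_j(x)\,(b_i-b_j),\qquad \Theta_j(x)=\prod_k\theta_k(x_k)^{b_{kj}}, \tag{1}
$$

with $0^0=1$. Throughout, the hypotheses are those of [14]:

- Each $\theta_k:\mathbb R\to[0,\infty)$ is locally Lipschitz and restricts to an increasing bijection of $[0,\infty)$. The function $\rho_k=\ln\theta_k$ is integrable on $(0,1)$.
- The $a_{ij}$ are nonnegative, and the graph with an edge $j\to i$ whenever $a_{ij}>0$ is strongly connected.
- The $n\times m$ matrix $B=(b_{kj})$, with columns $b_1,\dots,b_m$, has rank $m$ and no zero row. Each entry is $0$ or at least $1$.

Thus $f$ is locally Lipschitz. Since $x_k=0$ forces $\Theta_j(x)b_{kj}=0$ for every $j$,

$$
x\in\mathbb R^n_{\ge0},\ x_k=0\quad\Longrightarrow\quad f_k(x)=\sum_{i,j}a_{ij}\Theta_j(x)b_{ki}\ge0. \tag{2}
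$$

Let $\mathcal D$ be the span of the vectors $b_i-b_j$. A *class* is a nonempty set $S=(p+\mathcal D)\cap\mathbb R^n_{\ge0}$, and it is *positive* if it contains a positive point. Let $E$ be the set of zeros of $f$ in $\mathbb R^n_{\ge0}$. It splits into the positive equilibria $E_+$ and the boundary equilibria $E_0$. Stability *relative to $S$* refers to the system restricted to $S$.

The main result consists of the next two theorems. They are Theorems 1 and 2 of [14], together with its Lemmas 2.1–2.3.

**Theorem 1** *A maximal solution of (1) with $x(0)\in\mathbb R^n_{\ge0}$ is defined and bounded on $[0,\infty)$, remains in its class, and remains positive if $x(0)$ is positive. All its limit points lie in $E$, so $x(t)\to E$ as $t\to\infty$.*

**Theorem 2** *Let $S$ be a positive class. Then:*

a. *$S$ contains exactly one positive equilibrium $\bar x_S$.*

b. *Relative to $S$, this equilibrium is asymptotically stable.*

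c. *Relative to $S$, it is globally asymptotically stable exactly when $S\cap E_0=\emptyset$.*

The remaining statements are supplementary. The first three cover Theorems 3–7 of [14].

**Feedback stabilization**

**Theorem 3** *Let $\bar x\in E_+$. Suppose that $I\subseteq\{1,\dots,n\}$ contains the support of some $b_j$, and that $\mathcal D$ and the $e_k$, $k\in I$, together span $\mathbb R^n$. For any gains $\gamma_k>0$, the system*

$$
\dot x=f(x)+\sum_{k\in I}\gamma_k(\bar x_k-x_k)e_k
$$

*leaves $\mathbb R^n_{\ge0}$ forward invariant. On that set, solutions exist for all $t\ge0$ and $\bar x$ is globally asymptotically stable.*

**Robustness**

Let $\Delta_{ij}:\mathbb R^n\to[0,\infty)$ be locally Lipschitz, with $\Delta_{ij}(x)=0$ whenever $x\in\mathbb R^n_{\ge0}$ and $\Theta_j(x)=0$.

**Theorem 4** *Each positive class $S$ admits a continuous margin $\delta_S:S\cap\mathbb R^n_+\to[0,\infty)$, vanishing exactly at $\bar x_S$, with the following property. Whenever $\sum_{i,j}\Delta_{ij}^2\le\delta_S$ on $S\cap\mathbb R^n_+$, the system*

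$$
\dot x=f(x)+\sum_{i,j}\Delta_{ij}(x)(b_i-b_j)
$$

*leaves both orthants and $S$ forward invariant, its solutions in $S$ exist for all $t\ge0$, and Parts b and c of Theorem 2 hold for it with the same $\bar x_S$ and $E_0$.*

**Regularity**

**Theorem 5** *Suppose that on $(0,\infty)$ each $\theta_k$ has positive derivative and is of class $\mathcal C^r$, where $r\in\{1,2,\dots,\infty,\omega\}$. Then there is a $\mathcal C^r$ diffeomorphism*

$$
\Phi=(\Phi_1,\Phi_2):\mathbb R^n_++\mathcal D\to\mathcal D\times\mathcal D^\perp\cong\mathbb R^{m-1}\times\mathbb R^{n-m+1}
$$

*such that $\Phi_1^{-1}(0)=E_+$, and $\Phi_2(x)=\Phi_2(z)$ exactly when $x-z\in\mathcal D$.*

In particular, $\Phi_2$ is constant along solutions, $E_+$ is an embedded copy of $\mathbb R^{n-m+1}$, and the positive equilibrium $\Phi^{-1}(0,\Phi_2(x))$ in $x+\mathcal D$ is a $\mathcal C^r$ function of $x$.

**Domains of attraction**

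The last statement sharpens Part c of Theorem 2. Its mass-action case follows from [1] and [14].

**Theorem 6** *If $S$ is a positive class, every solution of (1) starting in $S\setminus E_0$ converges to $\bar x_S$.*

## 3 McKeithan's System

Put $T=T^*-\sum C_i$ and $M=M^*-\sum C_i$. In the nonnegative variables $(T,M,C_0,\dots,C_N)$, the model has the form (1) with $\theta_k(s)=|s|$. The columns of $B$ represent the complexes $T+M,C_0,\dots,C_N$. The edges are $T+M\to C_0\to\cdots\to C_N$ and $C_i\to T+M$. The constants $T^*,M^*>0$ select a positive class.

At an equilibrium, each $C_i$ is a positive constant times $TM$. A boundary equilibrium therefore has $TM=0$ and all $C_i=0$, which would give $T^*M^*=0$. So the class misses $E_0$, and Theorem 2 gives global asymptotic stability.

## 4 Preliminary Facts

### 4.1 Balancing the Graph

The first lemma is the existence of a positive stationary measure for an irreducible Markov chain. We include a standard elementary proof.

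**Lemma 4.1** There is a $y\in\mathbb R^m_+$ such that the weights $w_{ij}=a_{ij}y_j$ satisfy

$$
\sum_{i,j}w_{ij}(z_i-z_j)=0\quad\text{for all numbers, or vectors, } z_1,\dots,z_m. \tag{3}
$$

*Proof.* The coefficient of $z_i$ in (3) is $\sum_j a_{ij}y_j-y_i\sum_j a_{ji}$. These $m$ linear forms in $y$ add up to zero, so they have a common zero $y\ne0$. At $(|y_1|,\dots,|y_m|)$ they are nonnegative by the triangle inequality, so they vanish there too. We may thus assume $y\ge0$. If $y_i=0$, then $y_j=0$ for each edge $j\to i$, and strong connectivity gives $y=0$. Hence $y$ is positive. ∎

### 4.2 An Entropy Estimate

As $B$ has rank $m$, there is a $c\in\mathbb R^n$ with $\langle b_j,c\rangle=\ln y_j$ for all $j$. On $\mathbb R^n_{\ge0}$, define

$$
V(x)=\sum_k\int_0^{x_k}\big(\rho_k(s)-c_k\big)\,ds,\qquad
u_j=\frac{\Theta_j}{y_j},\qquad
G=\sum_{i,j}w_{ij}\big(\sqrt{u_i}-\sqrt{u_j}\big)^2 .
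$$

*All these functions are continuous on the closed orthant.* Each $\rho_k$ increases strictly from $-\infty$ to $+\infty$, so $V$ is strictly convex, is bounded below, and has compact sublevel sets. At positive points, $\partial V/\partial x_k=\rho_k(x_k)-c_k$, and therefore

$$
\langle\nabla V,b_j\rangle=\ln u_j. \tag{4}
$$

**Lemma 4.2** For $x\in\mathbb R^n_{\ge0}$, we have $G(x)=0$ exactly when $u_1(x)=\dots=u_m(x)$, and in that case $x\in E$. Moreover,

$$
\langle\nabla V,f\rangle\le-G\quad\text{on }\mathbb R^n_+. \tag{5}
$$

*Proof.* The equivalence holds because the graph is connected. Since $f=\sum_{i,j} w_{ij}u_j(b_i-b_j)$, identity (3) with $z_i=b_i$ shows that $f=0$ when the $u_j$ coincide. At positive points, (4) and $\ln s\le2(\sqrt s-1)$ give

$$
\langle\nabla V,f\rangle=\sum_{i,j}w_{ij}\,u_j\ln\frac{u_i}{u_j}
\le\sum_{i,j}w_{ij}\big(2\sqrt{u_iu_j}-2u_j\big)
=-G+\sum_{i,j}w_{ij}(u_i-u_j).
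$$

The last sum is zero by (3). ∎

## 5 Interior Equilibria

We prove Part a of Theorem 2. For positive $x$, Lemma 4.2 and (4) give

$$
f(x)=0\iff G(x)=0\iff\nabla V(x)\in\mathcal D^\perp. \tag{6}
$$

By convexity, the last condition says that $x$ minimizes $V$ on its class. Now $V$ has exactly one minimizer $\bar x_S$ on the closed convex set $S$, so it remains to show that $\bar x_S$ is positive.

Fix a positive $p\in S$. For any boundary point $\zeta\in S$,

$$
\langle\nabla V(x),p-\zeta\rangle=\sum_k\big(\rho_k(x_k)-c_k\big)(p_k-\zeta_k)\to-\infty
\quad\text{as }x\to\zeta,\ x\in\mathbb R^n_+, \tag{7}
$$

because the terms with $\zeta_k=0$ tend to $-\infty$ and the others stay bounded. So $V$ strictly decreases along an initial part of the segment from $\zeta$ to $p$, and $\zeta$ is not the minimizer. ∎

## 6 Stability

### 6.1 Proof of Theorem 1

Let $x(\cdot)$ be a solution on an interval $[0,\tau]$, and suppose first that $x(0)$ is positive. Let $L$ be a Lipschitz constant for $f$ on a ball centered at the origin that contains the solution. As long as $x(t)$ is nonnegative, (2) gives

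$$
\dot x_k\ge f_k(x)-f_k(x-x_ke_k)\ge-Lx_k,
$$

so $x_k(t)\ge e^{-Lt}x_k(0)$. There is thus no first time at which a coordinate vanishes, and the solution stays positive. Integrating (5), we obtain

$$
V(x(\tau))+\int_0^\tau G(x(t))\,dt\le V(x(0)). \tag{8}
$$

Now let $x(0)$ be any point of $\mathbb R^n_{\ge0}$. By continuous dependence on initial states, $x(\cdot)$ is a uniform limit on $[0,\tau]$ of solutions with positive initial states. It is therefore nonnegative, and *it satisfies (8), because $V$ and $G$ are continuous on $\mathbb R^n_{\ge0}$.* It stays in its class because $\dot x\in\mathcal D$.

By (8), the maximal solution remains in a compact sublevel set of $V$. So it exists for all $t\ge0$, and $\int_0^\infty G(x(t))\,dt<\infty$. As $x$ and $\dot x$ are bounded, $G(x(t))$ is uniformly continuous in $t$. A uniformly continuous integrable function on $[0,\infty)$ tends to zero (Barbalat's lemma). Hence $G$ vanishes at every limit point of the solution, and these points lie in $E$ by Lemma 4.2. ∎

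### 6.2 Proof of Parts b and c in Theorem 2

For $\varepsilon>0$, the set

$$
S_\varepsilon=\{x\in S: V(x)\le V(\bar x_S)+\varepsilon\}
$$

is a compact neighborhood of $\bar x_S$ in $S$, and it is forward invariant by (8). As $\varepsilon\downarrow0$ these sets decrease to $\{\bar x_S\}$, so every neighborhood of $\bar x_S$ contains one of them. This proves stability.

For small $\varepsilon$ we have $S_\varepsilon\subset\mathbb R^n_+$, and hence $S_\varepsilon\cap E=\{\bar x_S\}$. By Theorem 1, all solutions in $S_\varepsilon$ converge to $\bar x_S$. This proves Part b.

If $S\cap E_0=\emptyset$, then $S\cap E=\{\bar x_S\}$, so all solutions in $S$ converge to $\bar x_S$. Otherwise, a point of $S\cap E_0$ is a constant solution that does not. This proves Part c. ∎

The proof of the main result is complete.

**Remark 6.1** The argument also covers two variants considered in [14].

If the graph is a disjoint union of strongly connected components, let $\mathcal D$ be spanned by the differences $b_i-b_j$ along edges. Apply Lemma 4.1, and read the condition that the $u_j$ coincide, on each component separately.

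If the $\theta_k$ are not onto but a positive equilibrium $z$ exists, take $y_j=\Theta_j(z)$ and $c_k=\rho_k(z_k)$. Then (3) follows from $f(z)=0$ and the independence of the $b_j$, and $V$ still has compact sublevel sets. So Theorems 1 and 2 hold without the growth condition (28) of [14]. □

## 7 Further Consequences

**Lemma 7.1** Let $g$ be a locally Lipschitz vector field on $\mathbb R^n$ with $g_k(x)\ge0$ whenever $x\in\mathbb R^n_{\ge0}$ and $x_k=0$. Then both orthants are forward invariant for $\dot x=f(x)+g(x)$.

Further, let $K$ be $\mathbb R^n_{\ge0}$ or, if $g$ takes values in $\mathcal D$, a positive class. Suppose that $G^*:K\to[0,\infty)$ is continuous and $\langle\nabla V,f+g\rangle\le-G^*$ on $K\cap\mathbb R^n_+$. Then solutions starting in $K$ exist for all $t\ge0$ and remain in a compact subset of $K$. The function $V$ does not increase along them, and $G^*$ vanishes at their limit points.

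*Proof.* Positive points are dense in $K$. So the argument of Section 6.1 applies with $f+g$ and $G^*$ in place of $f$ and $G$, the approximating initial states for (8) being chosen in $K$. ∎

### 7.1 Proof of Theorem 3

By (6), the vector $(\Theta_j(\bar x))_j$ is a positive multiple of $y$. We may therefore take $y_j=\Theta_j(\bar x)$ and $c_k=\rho_k(\bar x_k)$. Then all $u_j(\bar x)=1$, and $\bar x$ is the unique minimizer of $V$ on $K=\mathbb R^n_{\ge0}$. Lemma 7.1 applies to the feedback term, with

$$
G^*(x)=G(x)+\sum_{k\in I}\gamma_k\min\big\{1,\ (x_k-\bar x_k)(\rho_k(x_k)-c_k)\big\},
$$

where the minimum takes its limiting value $1$ at $x_k=0$.

Suppose that $G^*(x)=0$. Then $x_k=\bar x_k$ for $k\in I$, so $u_j(x)=1$ for some $j$, and hence for all $j$. Since $B$ has no zero row, $x$ is positive. The vector $\nabla V(x)$ is orthogonal to $\mathcal D$ and to each $e_k$ with $k\in I$, so it is zero and $x=\bar x$. Thus all solutions converge to $\bar x$. The sublevel sets of $V$ give stability as in Section 6.2. ∎

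### 7.2 Proof of Theorem 4

On $S\cap\mathbb R^n_+$, set

$$
\delta_S=\frac{G^2}{4\big(1+\sum_{i,j}\ln^2(u_i/u_j)\big)}.
$$

By (6), this function vanishes exactly at $\bar x_S$. The perturbation $g=\sum_{i,j}\Delta_{ij}(b_i-b_j)$ satisfies the sign condition of Lemma 7.1, for the same reason as in (2). By (4) and the Cauchy–Schwarz inequality, $\langle\nabla V,g\rangle\le G/2$ on $S\cap\mathbb R^n_+$. So the lemma applies with $K=S$ and $G^*=G/2$.

Inequality (8), applied to constant solutions of (1), shows that $G=0$ on $E$. By continuity, $\sum_{i,j}\Delta_{ij}^2\le G^2/4$ on all of $S$. The points of $S\cap E$ therefore remain equilibria, and Section 6.2 applies unchanged. ∎

### 7.3 Proof of Theorem 5

The map $\nabla V:\mathbb R^n_+\to\mathbb R^n$ is a $\mathcal C^r$ diffeomorphism. Its inverse $P$ has a diagonal Jacobian $J$ with positive diagonal entries, and $E_+=P(\mathcal D^\perp)$ by (6). By Part a of Theorem 2, the map $(d,q)\mapsto d+P(q)$ is a bijection from $\mathcal D\times\mathcal D^\perp$ onto $\mathbb R^n_++\mathcal D$.

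Its derivative sends $(\alpha,\beta)\in\mathcal D\times\mathcal D^\perp$ to $\alpha+J\beta$. If this vector is zero, then $\langle\beta,J\beta\rangle=0$, so $\beta=0$ and $\alpha=0$. By the inverse function theorem the bijection is a $\mathcal C^r$ diffeomorphism, and its inverse is the required $\Phi$. ∎

### 7.4 Proof of Theorem 6

Estimate (9) below is a form of one in [3, Section 5], where it is traced to Deng, Feinberg, Jones, and Nachman. We combine it with a length bound in the style of Łojasiewicz. This replaces the projected networks used in [1, 3].

Let $x(0)\in S\setminus E_0$. We first check that $x(t)$ is positive for $t>0$. A coordinate $x_k$ that vanishes at $t_0>0$ has a minimum there, so $f_k(x(t_0))=0$. By (2), $\Theta_i(x(t_0))=0$ then implies $\Theta_j(x(t_0))=0$ for each edge $j\to i$. If $x(t_0)$ were a boundary point, some $\Theta_i$ would vanish there, since $B$ has no zero row, and hence all would. By uniqueness, the solution would be a constant in $E_0$, contrary to assumption.

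Suppose that $x(t)$ does not converge to $\bar x_S$. By Theorems 1 and 2, all its limit points are boundary points. Put $\mu=\max_j u_j$. We claim that, along the solution,

$$
\frac{\dot V}{\mu}=\sum_{i,j}w_{ij}\frac{u_j}{\mu}\ln\frac{u_i}{u_j}\to-\infty\quad\text{as }t\to\infty. \tag{9}
$$

Any sequence of times tending to infinity has a subsequence along which $x\to\zeta$ and $u_j/\mu\to v_j$, with $\max_j v_j=1$. In (7) we have $p-\zeta\in\mathcal D$, so the quantities $\langle\nabla V,b_i-b_j\rangle=\ln(u_i/u_j)$ cannot all stay bounded. Hence some $v_i$ is zero, and there is an edge $j\to i$ with $v_j>0=v_i$. The term of this edge in (9) tends to $-\infty$, while every term is at most $w_{ij}$ because $\ln s\le s$. This proves the claim.

Now fix a limit point $\zeta$. By convexity, for positive $x$ near $\zeta$,

$$
V(x)-V(\zeta)\le\sum_k\big(\rho_k(x_k)-c_k\big)(x_k-\zeta_k)\le\lambda|x-\zeta| \tag{10}
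$$

for some constant $\lambda>0$. Indeed, the terms with $\zeta_k=0$ are negative, and in the others the first factor is bounded.

Since $|f|/\mu$ is bounded, (9) gives $\dot V\le-2\lambda|\dot x|$ for all large $t$. Integrating from such a $t$ to later times at which the solution tends to $\zeta$, we obtain

$$
2\lambda|x(t)-\zeta|\le V(x(t))-V(\zeta).
$$

Choose $t$ large with $x(t)$ near $\zeta$. Then (10) forces $x(t)=\zeta$, which is impossible because $x(t)$ is positive. ∎
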